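\documentclass[11pt,reqno]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{{\rm e}}
\newcommand{\dd}{{\rm d}}
\newcommand{\de}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\hQ}{\widehat{Q}}
\DeclareMathOperator{\arsinh}{arsinh}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}

\title[A short proof of inviscid damping for stratified fluids]{A short proof of linear inviscid damping\\ for stably stratified shear flows near Couette}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

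\begin{abstract}
We give a short proof of the theorem of Bianchini, Coti Zelati and Dolce on linear inviscid damping for 2D stably stratified shear flows close to Couette, covering both the Boussinesq model and exponential stratification. The density solves a scalar equation of second order in time, which at each frequency is a forced harmonic oscillator. The theorem then follows from Gr\"onwall's lemma and Young's inequality, with half a derivative less on the data. One further identity removes the $\eps$-loss from the decay rates.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
This article concerns the decay of small perturbations of a shear flow in an inviscid, stably stratified fluid. The classical criterion of Miles \cite{Miles} and Howard \cite{Howard} excludes growing modes when the Richardson number exceeds $1/4$. For the Couette flow in this regime, Hartman \cite{Hartman} predicted algebraic decay of the velocity and the density, and Yang and Lin \cite{YL} proved it. Bianchini, Coti Zelati and Dolce \cite{BCD} extended the result to shears close to Couette. Our aim is to give a simpler proof of their theorem.

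The linearization at the shear $(U(y),0)$, posed for $(x,y)\in\T\times\R$, is
\begin{equation}\label{eq:system}
\begin{aligned}
(\de_t+U\de_x)(\omega-\beta\de_y\psi)-(U''-\beta U')\de_x\psi&=-R\de_xq,\\
(\de_t+U\de_x)q&=\de_x\psi,\\
\Delta\psi&=\omega,
\end{aligned}
\end{equation}
with data $(\omega,q)|_{t=0}=(\omega^{in},q^{in})$. Here $\omega$ is the vorticity, $q$ is a scaled density, and $(v^x,v^y)=(-\de_y\psi,\de_x\psi)$ is the velocity of the perturbation. The choice $\beta=0$ gives the Boussinesq model. The choice $\beta>0$, $R=\beta\mathfrak g$ gives the Euler equations with gravity $\mathfrak g$ and background density $\e^{-\beta y}$. We treat $R$ and $\beta$ as independent parameters.

\subsection{Linear inviscid damping and main results}
We write $f_{\neq}$ for $f$ minus its average in $x$, and $\jap{t}=\sqrt{1+t^2}$. The constants implicit in $\lesssim$ and $\approx$ depend only on $R$ and $\beta$.

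\begin{theorem}\label{thm:main}
Given $R>1/4$ and $\beta\geq0$, one can find $C_0>1$ and $\eps_0>0$ such that the following holds. Suppose that
\begin{equation}\label{eq:close}
\norm{U'-1}_{H^6}+\norm{U''}_{H^5}\leq\eps,\qquad 0<\eps\leq\eps_0,
\end{equation}
and set $\delta_\eps=C_0\eps$. Then the solution of \eqref{eq:system} satisfies, for all $t\geq0$,
\begin{align}
\norm{q_{\neq}(t)}_{L^2}+\norm{v^x_{\neq}(t)}_{L^2}&\lesssim\jap{t}^{-\frac12+\delta_\eps}\left(\norm{\omega^{in}_{\neq}}_{L^2}+\norm{q^{in}_{\neq}}_{H^1}\right),\label{eq:main1}\\
\norm{v^y(t)}_{L^2}&\lesssim\jap{t}^{-\frac32+\delta_\eps}\left(\norm{\omega^{in}_{\neq}}_{H^1}+\norm{q^{in}_{\neq}}_{H^2}\right).\label{eq:main2}
\end{align}
\end{theorem}

Theorem \ref{thm:main} contains \cite[Theorem 1.1]{BCD}, which has the same hypotheses and rates but the stronger norms $H^{1/2}\times H^{3/2}$ in \eqref{eq:main1} and $H^{3/2}\times H^{5/2}$ in \eqref{eq:main2}. (All references to \cite{BCD} are to the arXiv version of May 2020.) Part of the spare regularity can be used to remove the loss $\delta_\eps$.

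\begin{theorem}\label{thm:sharp}
In the setting of Theorem \ref{thm:main}, with a possibly smaller $\eps_0$, we have for all $t\geq0$
\begin{align}
\norm{q_{\neq}(t)}_{L^2}+\norm{v^x_{\neq}(t)}_{L^2}&\lesssim\jap{t}^{-\frac12}\left(\norm{\omega^{in}_{\neq}}_{H^{1/4}}+\norm{q^{in}_{\neq}}_{H^{5/4}}\right),\label{eq:sharp1}\\
\norm{v^y(t)}_{L^2}&\lesssim\jap{t}^{-\frac32}\left(\norm{\omega^{in}_{\neq}}_{H^{5/4}}+\norm{q^{in}_{\neq}}_{H^{9/4}}\right).\label{eq:sharp2}
\end{align}
\end{theorem}

In particular, \cite[Theorem 1.1]{BCD} holds with $\delta_\eps=0$. Theorem \ref{thm:sharp} is a supplement and plays no part in the proof of Theorem \ref{thm:main}.

\subsection{Proof strategy and comparison with previous works}
The proof in \cite{BCD} evolves the density and a modified vorticity. Recovering $\psi$ from these unknowns requires the inverses of two operators with variable coefficients, which are expanded in Neumann series. The system is then symmetrized and estimated with an energy containing two time-dependent weights. Both series have to be commuted with the weights, and eight remainders have to be absorbed. To our knowledge this has remained the only proof. The survey \cite{BCDsurvey} presents the Couette case and refers to \cite{BCD} for other shears.

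Our argument has three steps.
\begin{enumerate}
\item We use the density as the only unknown. It solves a \emph{differential} equation, namely the Couette equation with a forcing that contains two small coefficients. No inverse operator enters the estimates.
\item After a change of variables, the Couette equation at each frequency is a harmonic oscillator of frequency $\sqrt{R-1/4}$ with an integrable perturbation. Gr\"onwall's lemma bounds its response to any forcing.
\item We take a weighted supremum in time at each frequency. The resulting function $M(\eta)$ satisfies $M\lesssim M_0+\delta^{-1}K*M$, where $M_0$ comes from the data and the kernel $K$ has size $\eps$. Young's inequality concludes the proof when $\delta$ is a large multiple of $\eps$.
\end{enumerate}
The proof of Theorem \ref{thm:main} thus needs no symmetrized energy, no ghost weight and no operator series.

Several ingredients come from earlier work. The moving frame, and the exchange of frequencies in a convolution, are standard for shears near Couette \cite{Zillinger,BM,BCD}. For $U(y)=y$, a second-order ODE in time is the starting point of \cite{Hartman,YL}, where it is solved with hypergeometric functions. Our scalar equation is a time-dependent form of the equation for the vertical displacement in \cite{Howard}, and the substitution in step (2) is the classical Liouville transformation. The two factors of our weight \eqref{def:m} correspond to the multipliers $p^{1/4}$ and $w^{-\delta}$ of \cite{BCD}. The functional used for Theorem \ref{thm:sharp} is a physical-space variant of theirs, with $R$ replaced by the local Richardson number. No result of these papers is used in the proofs.

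In a bounded channel, the Boussinesq model has been studied through limiting absorption principles, by Coti Zelati and Nualart \cite{CZN} for Couette and by Enciso and Nualart \cite{EN} for a class of monotone shears with compactly supported stratification. The latter work obtains the rates of Theorem \ref{thm:sharp} in the strongly stratified part of the channel. Its setting does not include \eqref{eq:system} on $\T\times\R$.

\subsection{Organization of the paper}
Section \ref{sec:prelim} derives the scalar equation, and Section \ref{sec:couette} proves the ODE estimate. Both theorems are proved in Section \ref{sec:close}.

\section{Preliminaries}\label{sec:prelim}
The modes of $f=\sum_k f_k(y)\e^{ikx}$ evolve independently under \eqref{eq:system}. Only those with $k\neq0$ appear in the theorems, so we fix such a $k$. We take $\eps_0$ small enough that $1/2\leq U'\leq2$.

\subsection{Change of coordinates and the scalar equation}
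Let $D=\de_t+U\de_x$. Using $D\de_y=\de_yD-U'\de_x$ twice, we find
\[
D(\omega-\beta\de_y\psi)=(\de_y-\beta)(\de_yD\psi-U'\de_x\psi)-U'\de_x\de_y\psi+\de_x^2D\psi.
\]
Moreover, $U'\de_x\de_y\psi+(U''-\beta U')\de_x\psi=(\de_y-\beta)(U'\de_x\psi)$. We insert these identities in the first equation of \eqref{eq:system}, apply $\de_x$, and substitute $\de_x\psi=Dq$. The result is
\begin{equation}\label{eq:q}
(\de_y-\beta)\left(\de_yD^2q-2U'\de_xDq\right)+\de_x^2\left(D^2q+Rq\right)=0.
\end{equation}
We pass to the moving frame by setting
\[
Y=U(y),\qquad Q(t,Y)=\e^{iktU(y)}q_k(t,y),\qquad g(Y)=U'(y),\qquad S=t+\frac ik\de_Y.
\]
The operators $D,\de_x,\de_y$ become $\de_t,\ ik,\ -ikgS$. Since $\de_x\psi=Dq$, the components $v^y_k$ and $v^x_k$ become $Q_t$ and $gSQ_t$, where subscripts $t$ denote time derivatives. Hence
\begin{equation}\label{eq:dictionary}
\norm{q_k}_{L^2}\approx\norm{Q}_{L^2},\qquad\norm{v^x_k}_{L^2}\approx\norm{SQ_t}_{L^2},\qquad\norm{v^y_k}_{L^2}\approx\norm{Q_t}_{L^2}.
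\end{equation}
With $P=SQ_{tt}+2Q_t$, equation \eqref{eq:q} reads $(gS-i\beta/k)(gP)+Q_{tt}+RQ=0$. Using $Sg=gS+\frac ikg'$ and dividing by $g^2$, we obtain
\begin{equation}\label{eq:Q}
\Big(S-\frac{i\beta}{k}\Big)(SQ_{tt}+2Q_t)+Q_{tt}+RQ=F,\qquad F:=-a_1(Q_{tt}+RQ)-\frac ika_2P,
\end{equation}
where
\[
a_1=\frac1{g^2}-1,\qquad a_2=\frac{g'+\beta(g-1)}{g}.
\]
The left-hand side of \eqref{eq:Q} does not depend on $U$, and $F=0$ for the Couette flow.

\subsection{Function spaces and regularity}\label{sub:reg}
We denote by $\widehat f(\eta)$ the Fourier transform in $Y$. By \eqref{eq:close}, $U'$ is bounded in $W^{5,\infty}$. The chain rule and interpolation show that composition with $U$ or $U^{-1}$ is uniformly bounded on $H^r$ for $0\leq r\leq6$. Thus $\norm{g-1}_{H^6}\lesssim\eps$ and, as $H^5$ is an algebra, $\norm{a_1}_{H^5}+\norm{a_2}_{H^5}\lesssim\eps$ for small $\eps_0$. By Cauchy--Schwarz, the kernel
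\[
K(\eta)=\jap{\eta}^2\left(|\widehat a_1(\eta)|+|\widehat a_2(\eta)|\right)
\]
satisfies $\norm{\jap{\eta}^{3/2}K}_{L^1}\lesssim\eps$. Young's inequality therefore gives
\begin{equation}\label{eq:young}
\norm{\jap{\eta}^s(K*h)}_{L^2}\lesssim\eps\norm{\jap{\eta}^sh}_{L^2},\qquad0\leq s\leq3/2.
\end{equation}

We also need to know that the norms to be estimated are finite on bounded time intervals. For $n\in\{0,3\}$, the operator $A_t=\e^{iktU}(\de_y^2-\beta\de_y-k^2)\e^{-iktU}$ is an isomorphism $H^{n+2}\to H^n$, because $|\xi^2+i\beta\xi+k^2|\geq\jap{\xi}^2$. It is a polynomial in $t$, so its inverse is smooth in $t$. For $\theta=\e^{iktU}(\omega_k-\beta\de_y\psi_k)$ and $\tilde q=\e^{iktU}q_k$, system \eqref{eq:system} is the linear ODE
\[
\de_t\theta=ik(U''-\beta U')A_t^{-1}\theta-ikR\tilde q,\qquad\de_t\tilde q=ikA_t^{-1}\theta
\]
in $H^n\times H^n$. Taking $n=0$, we get a unique global solution that depends continuously on the data in $L^2\times L^2$. By density, it suffices to prove the decay estimates for $\omega^{in}_k,q^{in}_k\in C_c^\infty(\R)$, and we assume this from now on. Taking $n=3$, the second equation then gives $Q\in C^\infty([0,\infty);H^5)$, which justifies the computations above. Writing $\de_t^j\hQ$ as its initial value plus the time integral of $\de_t^{j+1}\hQ$, we see that $\hQ(\cdot,\eta)$ is smooth for almost every $\eta$, and that
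\begin{equation}\label{eq:finite}
\jap{\eta}^5\sup_{0\leq t\leq T}|\de_t^j\hQ(t,\eta)|\in L^2(\R)\qquad\text{for all }j\geq0,\ T<\infty.
\end{equation}

\subsection{Notation and conventions}
The symbol of $S$ is denoted by $\sigma=t-\eta/k$. We often use the inequality $\jap{a+b}\lesssim\jap{a}\jap{b}$. Since $|k|\geq1$, it gives $\jap{t}\lesssim\jap{\sigma}\jap{\eta}$. Implicit constants never depend on $k$, on $\eps$, or on the parameters $\delta,s,T$ below.

\section{The Couette flow}\label{sec:couette}
At a fixed frequency $\eta$, the left-hand side of \eqref{eq:Q} is an ordinary differential operator in $\sigma$. In this section $\sigma$ is the independent variable. For $0<\delta\leq1/4$, define
\begin{equation}\label{def:m}
m(\sigma)=\jap{\sigma}^{\frac12}\e^{-\delta\arsinh\sigma}.
\end{equation}
This weight satisfies
\begin{equation}\label{eq:m}
\jap{\sigma}^{\frac12-\delta}\lesssim m(\sigma)\lesssim\jap{\sigma}^{\frac12+\delta},\qquad m(\sigma)\leq4\jap{\sigma-\tilde\sigma}^2m(\tilde\sigma).
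\end{equation}
The first pair of bounds follows from $\e^{|\arsinh\sigma|}\leq2\jap{\sigma}$. For the last one, note that $|(\log m)'|\leq\jap{\sigma}^{-1}$, and that the integral of $\jap{\sigma}^{-1}$ over an interval of length $\ell$ is at most $2\arsinh\ell\leq2\log(2\jap{\ell})$.

\begin{lemma}\label{lem:ode}
Let $R>1/4$ and $\nu\in[-\beta,\beta]$. Suppose that $u\in C^2(I;\mathbb C)$ solves
\begin{equation}\label{eq:ode}
(\sigma-i\nu)(\sigma u''+2u')+u''+Ru=f
\end{equation}
on $I=[\sigma_0,\sigma_1]$. Then
\[
\sup_Im\left(|u|+\jap{\sigma}|u'|+\jap{\sigma}^2|u''|\right)\lesssim m(\sigma_0)\big(|u(\sigma_0)|+\jap{\sigma_0}|u'(\sigma_0)|\big)+\frac1\delta\sup_Im|f|.
\]
\end{lemma}

\begin{proof}
Put $n=|u|+\jap{\sigma}|u'|$ and $\Lambda=\sup_Im|f|$. The coefficient of $u''$ in \eqref{eq:ode} is $\jap{\sigma}^2-i\nu\sigma$, whose modulus is at least $\jap{\sigma}^2$. Hence
\begin{equation}\label{eq:u2}
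\jap{\sigma}^2|u''|\lesssim n+|f|.
\end{equation}
Moving the terms with $\nu$ to the right-hand side, we get
\[
(\jap{\sigma}^2u')'+Ru=h,\qquad h:=f+i\nu(\sigma u''+2u'),\qquad|h|\lesssim|f|+\frac{n}{\jap{\sigma}}.
\]
Now let $\sigma=\sinh\tau$ and $w=\jap{\sigma}^{1/2}u$, and denote $\de_\tau=\jap{\sigma}\de_\sigma$ by a dot. Differentiating twice gives
\[
\dot w=\jap{\sigma}^{\frac12}\Big(\jap{\sigma}u'+\frac{\sigma}{2\jap{\sigma}}u\Big),\qquad
\ddot w+\Big(R-\frac14\Big)w=\frac{w}{4\cosh^2\tau}+\jap{\sigma}^{\frac12}h.
\]
Since $R>1/4$, the amplitude $W=\big(|\dot w|^2+(R-\frac14)|w|^2\big)^{1/2}$ satisfies $W\approx\jap{\sigma}^{1/2}n$. The right-hand side of the oscillator equation is thus bounded by a constant times $W/\cosh\tau+\Lambda\e^{\delta\tau}$. By Duhamel's formula, for $\tau\geq\tau_0=\arsinh\sigma_0$,
\[
W(\tau)\lesssim W(\tau_0)+\frac\Lambda\delta\e^{\delta\tau}+\int_{\tau_0}^\tau\frac{W(z)}{\cosh z}\,\dd z.
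\]
As $1/\cosh$ is integrable on $\R$, Gr\"onwall's lemma removes the last term. Therefore
\[
mn\approx\e^{-\delta\tau}W(\tau)\lesssim\e^{-\delta\tau_0}W(\tau_0)+\frac\Lambda\delta\approx m(\sigma_0)n(\sigma_0)+\frac\Lambda\delta,
\]
and \eqref{eq:u2} gives the bound on $u''$.
\end{proof}

\section{Shears close to Couette}\label{sec:close}
We return to \eqref{eq:Q}, with $\sigma=t-\eta/k$, and define
\[
N(t,\eta)=|\hQ|+\jap{\sigma}|\hQ_t|+\jap{\sigma}^2|\hQ_{tt}|,\qquad M(\eta)=\sup_{t\geq0}m(\sigma)N(t,\eta).
\]
Both theorems rest on the following bound.

\begin{proposition}\label{prop:M}
There is $C_0=C_0(R,\beta)>1$ such that, whenever $C_0\eps\leq\delta\leq1/4$ and $0\leq s\leq3/2$,
\begin{equation}\label{eq:M}
\norm{\jap{\eta}^sM}_{L^2}\lesssim\norm{\omega_k^{in}}_{H^{r-1}}+\norm{q_k^{in}}_{H^r},\qquad r=s+\frac12+\delta.
\end{equation}
\end{proposition}

We first show how the main theorem follows.

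\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\eps_0\leq1/(4C_0)$ and $\delta=C_0\eps$. By \eqref{eq:m} we have $N\lesssim\jap{\sigma}^{-1/2+\delta}M$. Since $\jap{t}\lesssim\jap{\sigma}\jap{\eta}$, this gives
\[
|\hQ|+|\sigma\hQ_t|\lesssim\jap{t}^{-\frac12+\delta}\jap{\eta}^{\frac12-\delta}M,\qquad
|\hQ_t|\lesssim\jap{t}^{-\frac32+\delta}\jap{\eta}^{\frac32-\delta}M.
\]
Take $L^2$ norms and apply \eqref{eq:M} with $s=\frac12-\delta$ and $s=\frac32-\delta$, that is, with $r=1$ and $r=2$. By \eqref{eq:dictionary}, squaring and summing over $k\neq0$ yields \eqref{eq:main1} and \eqref{eq:main2}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:M}}
Let $M_T$ be defined like $M$, with the supremum restricted to $0\leq t\leq T$. For such $t$ we have $m(\sigma)\jap{\sigma}^2\lesssim\jap{T}^3\jap{\eta}^3$, so $\jap{\eta}^sM_T\in L^2$ by \eqref{eq:finite}.

Since $|\hQ_{tt}|+|\hQ|+|\widehat P|\lesssim N$, the last inequality in \eqref{eq:m} gives, for $0\leq t\leq T$,
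\[
m(\sigma)|\widehat F(t,\eta)|\lesssim\int_\R K(\eta-\xi)\,m\Big(t-\frac\xi k\Big)N(t,\xi)\,\dd\xi\leq(K*M_T)(\eta).
\]
For almost every $\eta$, the Fourier transform of \eqref{eq:Q} is \eqref{eq:ode} with $\nu=\beta/k$ and $\sigma_0=-\eta/k$. Lemma \ref{lem:ode} and \eqref{eq:m} therefore imply
\[
M_T\lesssim M_0+\frac1\delta K*M_T,\qquad M_0(\eta):=\jap{\eta}^{\frac12+\delta}\Big(|\hQ(0,\eta)|+\jap{\eta/k}|\hQ_t(0,\eta)|\Big).
\]
By \eqref{eq:young}, there is $C_1=C_1(R,\beta)\geq1$ such that
\[
\norm{\jap{\eta}^sM_T}_{L^2}\leq C_1\norm{\jap{\eta}^sM_0}_{L^2}+C_1\frac\eps\delta\norm{\jap{\eta}^sM_T}_{L^2}.
\]
With $C_0=2C_1$, the last term is absorbed on the left. Letting $T\to\infty$, we get $\norm{\jap{\eta}^sM}_{L^2}\lesssim\norm{\jap{\eta}^sM_0}_{L^2}$ by monotone convergence.

Finally, $Q(0)=q_k^{in}\circ U^{-1}$ and $Q_t(0)=ik\psi_k^{in}\circ U^{-1}$, where $\psi_k^{in}=(\de_y^2-k^2)^{-1}\omega_k^{in}$. As $|k|\jap{\eta/k}\leq|k|+|\eta|$,
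\[
\norm{\jap{\eta}^sM_0}_{L^2}\lesssim\norm{q_k^{in}}_{H^r}+|k|\norm{\psi_k^{in}}_{H^r}+\norm{\psi_k^{in}}_{H^{r+1}}\lesssim\norm{q_k^{in}}_{H^r}+\norm{\omega_k^{in}}_{H^{r-1}}.
\]
This proves Proposition \ref{prop:M}, and with it Theorem \ref{thm:main}.\qed

\subsection{Proof of Theorem \ref{thm:sharp}}
We now fix $\delta=1/4$, so that $N\lesssim\jap{\sigma}^{-1/4}M$. For $t\leq1$ the result follows from Theorem \ref{thm:main}. For large times, the idea is to replace $S$ by $t$ and to control the error with Proposition \ref{prop:M}.

Let $V=SQ_t$, and let $J=R(1+a_1)=R/g^2$ be the local Richardson number. Since $SP=SV_t+V$, equation \eqref{eq:Q} can be written as
\begin{equation}\label{eq:euler}
tQ_t=V+e_1,\qquad tV_t=-V-JQ+e_2,
\end{equation}
with
\[
e_1=(t-S)Q_t,\qquad e_2=(t-S)V_t-(1+a_1)Q_{tt}-\frac ik(a_2-\beta)P.
\]
The symbol of $t-S$ is $\eta/k$, and the Fourier transforms of $Q_t,V_t,Q_{tt},P$ are all $O(\jap{\sigma}^{-5/4}M)$. For the products with $a_1$ and $a_2$ we use $\jap{t-\xi/k}^{-5/4}\lesssim\jap{\eta-\xi}^2\jap{\sigma}^{-5/4}$. With $M_*=M+K*M$, we obtain
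\begin{equation}\label{eq:errors}
|\widehat e_1|+|\widehat e_2|\lesssim\jap{\eta}\jap{\sigma}^{-\frac54}M_*,\qquad|\hQ|+|\widehat V|+|\widehat{JQ}|\lesssim M_*.
\end{equation}

Write $(f,h)=\operatorname{Re}\int_\R f\bar h\,\dd Y$ and define
\[
E=(V,V)+(V,Q)+(JQ,Q).
\]
For small $\eps_0$ we have $J\geq\frac12(R+\frac14)>\frac14$, so $E\approx\norm{V}_{L^2}^2+\norm{Q}_{L^2}^2$. By \eqref{eq:euler},
\[
t\frac{\dd E}{\dd t}=(tV_t,2V+Q)+(tQ_t,V+2JQ)=-E+(e_2,2V+Q)+(e_1,V+2JQ).
\]
We integrate this identity for $\frac{\dd}{\dd t}(tE)$ from $t=0$. Plancherel's theorem, \eqref{eq:errors} and \eqref{eq:young} give
\begin{equation}\label{eq:tE}
tE(t)\lesssim\int_\R\jap{\eta}M_*(\eta)^2\int_0^\infty\Big\langle z-\frac\eta k\Big\rangle^{-\frac54}\dd z\,\dd\eta\lesssim\norm{\jap{\eta}^{\frac12}M}_{L^2}^2.
\end{equation}
Next, \eqref{eq:errors} and $\jap{t}\lesssim\jap{\sigma}\jap{\eta}$ imply $|\widehat e_1|\lesssim\jap{t}^{-1/2}\jap{\eta}^{3/2}M_*$. Hence, for $t\geq1$,
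\begin{equation}\label{eq:tQt}
t\norm{Q_t}_{L^2}\leq\norm{V}_{L^2}+\norm{e_1}_{L^2}\lesssim t^{-\frac12}\norm{\jap{\eta}^{\frac32}M}_{L^2}.
\end{equation}
We bound the right-hand sides of \eqref{eq:tE} and \eqref{eq:tQt} by \eqref{eq:M} with $s=\frac12$ and $s=\frac32$, that is, with $r=\frac54$ and $r=\frac94$. By \eqref{eq:dictionary}, summation over $k\neq0$ gives \eqref{eq:sharp1} and \eqref{eq:sharp2}.\qed

\end{document}
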